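\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\DeclareMathOperator{\Inner}{Inner}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rmk}[lem]{Remark}

\title{Reconstructing Caterpillars by Interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hunter proved that an $n$-vertex caterpillar is determined by the multiset of its induced subgraphs on $n/2+O(1)$ vertices. We give a short, self-contained proof, with the explicit bound $\lceil n/2\rceil+3$. The key point is that a caterpillar has few distinct degrees, so the indicator function of its non-leaf vertices is a low-degree polynomial in the vertex degree.
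\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Throughout, ``graph'' means finite simple graph. The \emph{$\ell$-deck} $\D_\ell(G)$ lists, with multiplicity and up to isomorphism, the $\ell$-vertex induced subgraphs of $G$, which are called \emph{cards}. If every graph with this $\ell$-deck is isomorphic to $G$, then $G$ is \emph{reconstructible} from its $\ell$-deck.

Kelly \cite{kelly} showed that trees on $n\ge3$ vertices are reconstructible from their $(n-1)$-decks, and N\'ydl \cite{nydl} conjectured that cards on $\lfloor n/2\rfloor+1$ vertices already tell trees apart. Groenland, Johnston, Scott and Tan \cite{GJST} found an exception at $n=13$, and proved that cards on $(8/9+o(1))n$ vertices suffice. Kostochka, Nahvi, West and Zirlin \cite{KNWZtrees} lowered the coefficient to $5/6$.

The coefficient $1/2$ is known for \emph{caterpillars}, the trees whose non-leaf vertices form a path. Hunter \cite{hunter} proved that they are reconstructible from their $(n/2+O(1))$-decks. Kostochka, Qu, Ritter and West \cite{KQRW} then obtained the exact threshold $\lfloor n/2\rfloor+1$ for $n\ge48$. We give a simple proof of Hunter's theorem, in the following explicit form.

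\begin{thm}\label{main}
Every $n$-vertex caterpillar is reconstructible from its $\ell$-deck whenever $n/2+3\le\ell\le n$.
\end{thm}

The proof also shows that cards on $k/2+O(\sqrt{n-k})$ vertices suffice when there are $k$ non-leaf vertices. It reaches the bound of \cite{KQRW} for caterpillars with at least $19$ leaves (see Remark~\ref{refined}), though in general our cards are two or three vertices larger than theirs.

The lower bound comes from an example of N\'ydl \cite{nydl}. For $n\ge6$, take a path on $n-1$ vertices and attach a leaf to the vertex at distance either $\lfloor n/2\rfloor-1$ or $\lfloor n/2\rfloor-2$ from one end. The two resulting caterpillars share their $\lfloor n/2\rfloor$-deck \cite[Theorem~1.6]{KQRW}.

Both earlier proofs recover multisets of pairs and triples of degrees at prescribed distances. Hunter does so with a multivariable moment theorem, proved using the Prime Number Theorem. The proof in \cite{KQRW} counts maximal subgraphs, with cases according to the diameter and the vertices of large degree. Both proofs also quote two separate theorems, one recognizing acyclic graphs \cite{KNWZacyclic} and one recovering the degree sequence \cite{GJST,KNWZacyclic}. We use neither theorem, and we do not recover those multisets. Instead, one interpolating polynomial leads to one identity, which both rules out cycles and determines the caterpillar.

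Several ingredients are borrowed. Lemma~\ref{kelly} is a form of Kelly's counting lemma \cite{kelly}, and moments of degrees were read from the deck in \cite{taylor,GJST,hunter}. The idea of subtracting two shifted counts to expose the ends of the caterpillar, and then matching the ends by looking at two positions at a time, is Hunter's \cite[Section~5]{hunter}. Sums and products like those in Lemma~\ref{sequences} are used in \cite[Theorem~2.2]{KQRW}, for the case where a longest path fits on a card. Locating a support with a nonnegative polynomial is a classical device in moment problems, and interpolation over the distinct degrees appears in work on homomorphism counts (see, e.g., \cite{lu}).

Section~\ref{prelim} fixes notation and outlines the argument, and Section~\ref{moments} constructs the polynomial. Section~\ref{caterpillars} proves Theorem~\ref{main}, apart from a fact about sequences which is checked in Section~\ref{unoriented}.

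\section{Preliminaries}\label{prelim}

The \emph{interior} $\Inner(X)$ of a graph $X$ is the subgraph induced by the vertices of degree at least $2$. Degrees are always measured in $X$ itself. A \emph{$q$-path} is a path $u_0\dots u_q$ with $q$ edges, taken in one of its two directions. By convention a single vertex also has two directions, so it gives two $0$-paths. The reversal of a finite sequence $x$ is written $x'$.

Theorem~\ref{main} is trivial for $\ell=n$. So from now on we fix an $n$-vertex caterpillar $G$, an integer $\ell$ with $n/2+3\le\ell<n$, and an arbitrary graph $H$ with $\D_\ell(H)=\D_\ell(G)$. As there are $\binom n\ell$ cards, $H$ also has $n$ vertices.

Let $k$ be the number of vertices of $\Inner(G)$, and put $r=\lfloor k/2\rfloor$. Let $B$ be the set of distinct degrees greater than $2$ that occur in $G$, and put $b=|B|$. The only lower bounds on $\ell$ that we shall use are
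\begin{equation}\label{budget}
\ell\ge7,\qquad \ell\ge r+b+4,\qquad \ell\ge2b+3.
\end{equation}
The first holds because $n/2+3\le n-1$ forces $n\ge8$. For the others, count the vertices on and off a longest path of $G$ to get
\begin{equation}\label{few}
n=k+2+\sum_{v\in\Inner(G)}(\deg v-2)\ge k+2+(1+2+\dots+b).
\end{equation}
Hence $2\ell\ge k+8+b(b+1)/2$. Using $k\ge2r$ and $b(b+1)/2\ge2b-1$ gives $2\ell\ge2r+2b+7$. Using $k\ge b$ and $b(b+1)/2\ge3b-3$ gives $2\ell\ge4b+5$. Since $\ell$ is an integer, \eqref{budget} follows.

\begin{lem}[Kelly's lemma]\label{kelly}
Let $F$ be a real polynomial in $q+1$ variables, of total degree at most $\ell-q-1$. Then the sum of $F(\deg u_0,\dots,\deg u_q)$ over all $q$-paths $u_0\dots u_q$ is the same in $G$ as in $H$.
\end{lem}

\begin{proof}
By linearity we may take $F=t_0^{e_0}\cdots t_q^{e_q}$. The sum then counts configurations consisting of a $q$-path and, for each $i$, a list of $e_i$ neighbors of $u_i$ (these may repeat, and may lie on the path). A configuration involves some number $j\le\ell$ of distinct vertices, and so appears on exactly $\binom{n-j}{\ell-j}$ cards. Counting the configurations on all cards, each with weight $1/\binom{n-j}{\ell-j}$, therefore computes the sum from the deck.
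\end{proof}

\subsection{Plan of the proof}

Let $x_1,\dots,x_k$ be the values of $\deg v-1$ along $\Inner(G)$. Summing $\deg u_q-1$ over the $q$-paths that \emph{start in the interior} gives the tail sum $\sum_{i=q+1}^k(x_i+x'_i)$, and consecutive tail sums differ by $x_q+x'_q$. With one more factor in the summand we get $x_px_q+x'_px'_q$. For $p,q\le r$, these numbers determine $x$ up to reversal.

To apply Lemma~\ref{kelly}, we must express the condition of starting in the interior by a polynomial. Interpolation does this at a cost of $b+1$ extra vertices per card, which we can afford because \eqref{few} is quadratic in $b$.

\section{Moments and interpolation}\label{moments}

\begin{lem}\label{indicator}
There is a polynomial $w$ of degree $b+1$ such that, in both $G$ and $H$, we have $w(\deg v)=1$ for interior vertices $v$ and $w(\deg v)=0$ for all other vertices. Moreover, $H$ has $n-1$ edges, $k$ interior vertices and no isolated vertices.
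\end{lem}

\begin{proof}
The polynomial
\[P(t)=(t-1)(t-2)\prod_{d\in B}(t-d)^2\]
vanishes on $\{1,2\}\cup B$ and is positive at every other integer. Its degree is $2b+2\le\ell-1$, so Lemma~\ref{kelly} with $q=0$ gives
\[\sum_{v\in H}P(\deg v)=\sum_{v\in G}P(\deg v)=0.\]
Thus all degrees of $H$, like those of $G$, lie in $\{1,2\}\cup B$, and we may take
\[w(t)=1-\prod_{d\in\{2\}\cup B}\frac{t-d}{1-d}.\]
Applying Lemma~\ref{kelly} with $q=0$ to the polynomials $t$ and $w(t)$ shows that $G$ and $H$ have equally many edges and equally many interior vertices.
\end{proof}

\section{Reconstructing caterpillars}\label{caterpillars}

No vertex of $H$ has three neighbors of degree at least $2$. Indeed, this would be witnessed by at most $7\le\ell$ vertices, so it would occur on a card and hence in $G$. It follows that each component of $\Inner(H)$ is a path or a cycle. Since all cards are forests, every cycle of $H$ has more than $\ell$ vertices.

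Let $X\in\{G,H\}$. To each path component of $\Inner(X)$, taken in each of its two directions $v_1\dots v_j$, we associate the infinite sequence
\[z=(z_1,z_2,\dots)=(\deg v_1-1,\ \dots,\ \deg v_j-1,\ 0,\ 0,\ \dots).\]
Let $R(X)$ be the multiset of these sequences. The theorem will follow from two lemmas.

\begin{lem}\label{ends}
For $1\le p\le q\le r$, we have
\[\sum_{z\in R(G)}z_q=\sum_{z\in R(H)}z_q
\qquad\text{and}\qquad
\sum_{z\in R(G)}z_pz_q=\sum_{z\in R(H)}z_pz_q.\]
\end{lem}

\begin{lem}\label{sequences}
Let $x,y\in\R^k$ have the same sum of entries, and suppose that
\[x_q+x'_q=y_q+y'_q
\qquad\text{and}\qquad
x_px_q+x'_px'_q=y_py_q+y'_py'_q\]
for $1\le p\le q\le r=\lfloor k/2\rfloor$. Then $x=y$ or $x=y'$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{main}, given Lemmas~\ref{ends} and~\ref{sequences}]
Suppose that $H$ has a cycle. It uses more than $\ell\ge r+4$ of the $k\le2r+1$ interior vertices of $H$. So $r\ge1$, and every path component of $\Inner(H)$ has fewer than $r$ vertices. Then $z_r=0$ for all $z\in R(H)$, while $z_r\ge1$ for both $z\in R(G)$. This contradicts Lemma~\ref{ends}.

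Hence $H$ is acyclic, and as it has $n-1$ edges it is a tree. Its interior is then connected, and so is a path on $k$ vertices. Let $x,y\in\R^k$ list the values of $\deg v-1$ along $\Inner(G)$ and $\Inner(H)$ respectively. Each has sum $2(n-1)-n=n-2$. Apart from trailing zeros, $R(G)=\{x,x'\}$ and $R(H)=\{y,y'\}$, so the two lemmas give $x=y$ or $x=y'$. A caterpillar is determined by the list of degrees along its interior, and therefore $G\cong H$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{ends}]
Fix $e\in\{0,1\}$, and read $0^0$ as $1$. For $X\in\{G,H\}$ and $0\le p\le q\le r$, let
\[S_X(p,q)=\sum_{u_0\dots u_q}w(\deg u_0)\,(\deg u_p-1)^e\,(\deg u_q-1),\]
where the sum is over the $q$-paths of $X$ and $w$ comes from Lemma~\ref{indicator}. The summand is a polynomial of total degree at most $b+3$, and $b+3\le\ell-q-1$ by \eqref{budget}. So Lemma~\ref{kelly} gives $S_G(p,q)=S_H(p,q)$.

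A path contributes nothing if $u_0$ or $u_q$ is a leaf. Every other path lies in a component of $\Inner(X)$ and has $w(\deg u_0)=1$. Grouping these paths by component, direction and starting vertex, we get
\[S_X(p,q)=\sum_{z\in R(X)}\ \sum_{i\ge1}z_{i+p}^e\,z_{i+q}
\ +\ \sum_{c}\ \sum_{i\in\Z/|c|\Z}c_{i+p}^e\,c_{i+q}.\]
Here $c$ runs over the cyclic sequences of values of $\deg v-1$ around the cycle components, one for each direction, and $|c|$ is the length of the cycle. In the first sum, an index $i$ too large to start a $q$-path has $z_{i+q}=0$. In the second sum, every index starts a $q$-path, because $|c|>\ell>q$.

The second sum depends only on $q-p$. So for $1\le p\le q\le r$, the cycles cancel and the first sum telescopes in the difference
\[S_X(p-1,q-1)-S_X(p,q)=\sum_{z\in R(X)}z_p^e\,z_q.\]
The left side is the same for $G$ and $H$. Taking $e=0$ and $e=1$ gives the two claims.
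\end{proof}

\begin{rmk}\label{refined}
The argument works for every $\ell\le n$ satisfying \eqref{budget}. By \eqref{few} we have $b\le\sqrt{2(n-k)}$, so cards on $k/2+O(\sqrt{n-k})$ vertices suffice. If $G$ has at least $19$ leaves, then
\[n-k\ge\max\{19,\ 2+b(b+1)/2\}\ge\max\{2b+6,\ 3b+4\},\]
as one sees by treating $b\le5$ and $b\ge6$ separately. Thus $n\ge2r+2b+6$ and $n\ge4b+4$, so $\ell=\lfloor n/2\rfloor+1$ satisfies \eqref{budget}.
\end{rmk}

\section{Unoriented sequences}\label{unoriented}

\begin{proof}[Proof of Lemma~\ref{sequences}]
For $1\le q\le r$, put $\alpha_q=x_q-x'_q$ and $\beta_q=y_q-y'_q$. The identity
\[\alpha_p\alpha_q=2(x_px_q+x'_px'_q)-(x_p+x'_p)(x_q+x'_q)\]
and its analogue for $y$ show that $\alpha_p\alpha_q=\beta_p\beta_q$ for all $p,q\le r$. Taking $p=q$ gives $\beta_p=\pm\alpha_p$. If some $\alpha_p$ is nonzero, dividing by it shows that the same sign works for every index. In any case $\beta=\pm\alpha$, and after replacing $y$ by $y'$ if necessary we have $\beta=\alpha$.

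Together with $x_q+x'_q=y_q+y'_q$, this gives $x_q=y_q$ and $x'_q=y'_q$ for all $q\le r$. So $x$ and $y$ agree in their first $r$ and last $r$ entries. At most one entry remains, and it agrees because the sums are equal.
\end{proof}

\end{document}
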